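\documentclass[centertags]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\flow}{\mathsf{g}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Harmonicity of Gibbs measures without entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Connell and Muchnik that a Gibbs
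measure on the boundary of a CAT($-1$) group, multiplied by a positive
H\"older function, is the Poisson boundary of a random walk on the group.
The walk is built from averages along geodesic rays, and its bounded
harmonic functions are found directly. No H\"older estimate for
Radon--Nikodym derivatives, moment bound or entropy criterion is needed.
As a result the density may be any positive continuous function, and the
bounded flip hypothesis can be dropped.
\end{abstract}
\maketitle

\section{Introduction.}

The Poisson boundary of a non-elementary random walk on a hyperbolic group
is the geometric boundary as soon as the step distribution has finite
entropy. This is due to Kaimanovich \cite{Ka00} under a logarithmic moment
condition, and to Chawla, Forghani, Frisch and Tiozzo \cite{CFFT} in
general. For infinite entropy it can fail \cite{CF}.

In the inverse problem one starts from a measure on the boundary and looks
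for the walk. Furstenberg \cite{Fu} treated the Lebesgue class for lattices
in semisimple groups. Connell and Muchnik treated quasiconformal measures in
\cite{CM1} and Gibbs measures in \cite{CM2}. Our purpose is to give a
simpler proof of the main theorem of \cite{CM2}.

Let $H$ be a proper CAT($-1$) space on which a discrete group $G$ acts
properly and cocompactly by isometries. We make explicit two conventions
that are implicit in \cite{CM2}. Every geodesic segment extends to a
complete geodesic, which is needed to define $d^\Phi$ below. Also $\pa H$
has more than two points, since the theorem is false for $\mathbb Z$ acting
on a line.

The space $SH$ of unit speed geodesics $\R\to H$ carries the flow
$\flow^t\ga=\ga(\cdot+t)$ and the metric
$$\dist(\ga,\ga')=\frac12\int_\R d(\ga(t),\ga'(t))\,e^{-\abs t}\,dt.$$
Let $\mathcal H$ be the set of $G$-invariant H\"older functions $\Phi$ on
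$SH$ that are \emph{tempered}: two geodesics that agree on some interval
$[0,\ep]$, $\ep>0$, have the same value of $\Phi$. For $\Phi\in\mathcal H$ put
$$d^\Phi(x,y)=\int_0^{d(x,y)}\Phi(\flow^t\ga)\,dt,\qquad
\rho^\Phi_\xi(x,y)=\lim_{z\to\xi}\big(d^\Phi(y,z)-d^\Phi(x,z)\big).$$
Here $\xi\in\pa H$, and $\ga$ is any geodesic with $\ga(0)=x$ and
$\ga(d(x,y))=y$. A \emph{Gibbs stream} for $\Phi$ is a family
$\{\nu_x\}_{x\in H}$ of nonzero finite measures on $\pa H$ such that
\begin{equation}\label{eq:stream}
g\nu_x=\nu_{gx},\qquad
\frac{d\nu_y}{d\nu_x}(\xi)=e^{-\rho^{\Phi+\lambda}_\xi(x,y)}
\qquad(g\in G,\ x,y\in H)
\end{equation}
for some constant $\lambda$. Patterson's construction gives such a family,
with $\lambda$ the pressure of $\Phi$. We use nothing about it beyond
\eqref{eq:stream}.

Connell and Muchnik also assume that $H$ has \emph{bounded flip}, a
quantitative condition on backward extensions of rays. Their result
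\cite[Theorems 1.1 and 1.2]{CM2} is the following. The measure $f\nu_p$ is
always scaled to have mass one.

\begin{theorem}[Connell--Muchnik]\label{thm:CM}
Suppose that $H$ has bounded flip. Let $\{\nu_x\}$ be a Gibbs stream for
$\Phi\in\mathcal H$, let $p\in H$, and let $f$ be a positive H\"older
function on $\pa H$. Then there is a probability measure $\mu$ on $G$ such
that $\mu\star f\nu_p=f\nu_p$ and $(\pa H,f\nu_p)$ is the Poisson boundary
of $(G,\mu)$.
\end{theorem}

We prove it in a more general form.

\begin{theorem}\label{thm:main}
The conclusion of Theorem \ref{thm:CM} holds for every positive continuous
$f$, whether or not $H$ has bounded flip. The measure $\mu$ can be taken
to have full support.
\end{theorem}

Stationarity for continuous $f$ is already in the published version of
\cite{CM2}. The identification of the Poisson boundary in this generality
appears to be new.

The proof in \cite{CM2} repeatedly subtracts from the prescribed measure a
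positive combination of its translates. Such expansions also occur in the
classical theory of the Poisson kernel \cite{BW,HL}. Most of the work goes
into controlling the H\"older constants of the remainders. This control
gives a moment bound, hence finite entropy, and then the criterion of
\cite{Ka00} applies. The scheme has since been refined to give exponential
moments by Li \cite[Appendix A]{LNP} and Leclerc \cite{Le} for convex
cocompact groups, and by Eskin and Rafi \cite{ER} for mapping class groups.

We keep the subtraction and discard the quantitative part. The combination
we subtract is obtained by sampling a boundary point from the current
remainder and averaging along a long initial segment of the ray to it. This
has two advantages. Mass is preserved exactly, so only an upper bound is
needed and no cover by shadows has to be chosen. Moreover, long averages
are almost equivariant. If each one is long enough compared with the earlier
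ones, a fixed fraction of every bounded harmonic function is seen to be a
Poisson integral, and iteration gives the whole function. The price is that
we obtain no moment bound. The proof in \cite{CM2} yields a finite first
moment, although this is not part of the theorem.

Choosing each average after the earlier ones is the method of
Kaimanovich--Vershik \cite{KV} and Rosenblatt \cite{Ro} for constructing
Liouville measures on amenable groups. For amenable actions, related
constructions give walks in a random environment \cite{BK}; compare also the
time dependent walks of \cite{CW}. Averaging along rays is the usual way to
prove that the boundary action is amenable \cite{Ad,Ka04}, and the stopped
measure in Section \ref{sec:realization} is a standard device \cite{Wi}.
What we add is the observation that these methods fit the subtraction scheme
exactly, through the identity \eqref{eq:green}. The facts about $d^\Phi$
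that we need are variants of known ones (see \cite{CM2} and
\cite[Chapter 3]{PPS}), and we prove them in full.

\section{Poisson boundaries and averaging families}\label{sec:averaging}

In this section $G$ is any countable group acting by homeomorphisms on a
compact metrizable space $X$, and $\nu$ is a probability measure on $X$ with
full support. Let $\CC$ be the set of measures $u\nu$ with $u$ continuous and
strictly positive. We assume that $g\nu\in\CC$ for all $g\in G$.

\subsection{The Poisson transform}
Functions are real valued, and the norm of a measure is its total variation.
For a finite measure $\tau$ on $G$ we write
$\tau\star\sigma=\sum_g\tau(g)\,g\sigma$, where $\sigma$ is a measure on $X$
or on $G$, and $\pair{\tau}{h}=\sum_g\tau(g)h(g)$.

Given a probability measure $\mu$ on $G$, let $H^\infty(\mu)$ be the space of
bounded functions $h$ on $G$ with $h(g)=\pair{g\mu}{h}$ for all $g$. If
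$\mu\star\nu=\nu$, then the \emph{Poisson transform}
$$P\phi(g)=\int_X\phi\,d(g\nu)$$
maps $L^\infty(X,\nu)$ into $H^\infty(\mu)$. For $\mu$ of full support,
$(X,\nu)$ is the Poisson boundary of $(G,\mu)$ exactly when this map is a
surjective isometry. This is the usual characterization by the Poisson
formula \cite{Fu,KV}. (Two spaces with this property have $L^\infty$ algebras
related by an equivariant unital isometry that preserves integrals. It is
multiplicative by the Banach--Stone theorem, so it comes from an isomorphism
of measured $G$-spaces.)

\subsection{Averaging families}
For each $n\geq1$ let $\xi\mapsto m_n^\xi$ be a Borel map from $X$ to the
probability measures on a finite subset $F_n$ of $G$. For a finite measure
$\sigma$ on $X$ put
$$M_n\sigma=\int_X m_n^\xi\,d\sigma(\xi).$$
This is a finitely supported measure on $G$ with the same mass as $\sigma$.

\begin{definition}\label{def:averaging}
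We call $\{m_n^\xi\}$ an \emph{averaging family} for $\nu$ if
\begin{itemize}
\item[(A1)] $\|g\,m_n^\xi-m_n^{g\xi}\|\to0$ as $n\to\infty$, for all
$g\in G$ and $\xi\in X$;
\item[(A2)] there is $C\geq1$ such that every $\sigma\in\CC$ satisfies
$(M_n\sigma)\star\nu\leq C\sigma$ for all sufficiently large $n$.
\end{itemize}
\end{definition}

In (A2) the threshold for $n$ may depend on $\sigma$ in any way, but $C$ may
not. By dominated convergence, (A1) gives
\begin{equation}\label{eq:commute}
\norm{\tau\star M_n\sigma-M_n(\tau\star\sigma)}\to0
\end{equation}
for all finite measures $\tau$ on $G$ and $\sigma$ on $X$.

\begin{lemma}\label{lem:isometry}
If {\rm(A2)} holds, then $\norm{P\phi}_\infty=\norm{\phi}_\infty$ for all
$\phi\in L^\infty(X,\nu)$.
\end{lemma}

\begin{proof}
Let $a$ be the essential supremum of $\phi$, so that $P\phi\leq a$. Given
$\theta>0$, the density of continuous functions in $L^1(\nu)$ provides a
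probability measure $\sigma\in\CC$ with $\int(a-\phi)\,d\sigma<\theta$. For
large $n$,
$$\pair{M_n\sigma}{a-P\phi}=\int(a-\phi)\,d\big((M_n\sigma)\star\nu\big)
\leq C\theta.$$
Hence $\sup P\phi=a$. Apply this to $\phi$ and $-\phi$.
\end{proof}

\section{Gibbs streams and averages}\label{sec:gibbs}

We return to the setting of Theorem \ref{thm:main}, with $X=\pa H$ and
$\nu=f\nu_p$. Replacing $\Phi$ by $\Phi+\lambda$, we assume $\lambda=0$. Fix
$D$ such that the open balls $B(gp,D)$ cover $H$. Constants implicit in
$\lesssim$ and $\asymp$ depend only on these data and on any subscript
shown. For $\xi\in\pa H$, let $\xi_t$ be the point of the ray $[p,\xi)$ at
distance $t$ from $p$.

We use some standard geometry \cite{Bo,BH,Co}. Two rays with the same
endpoint can be parametrized so that their distance tends to zero. The
Gromov product $(\cdot\,\cdot\,\cdot)_p$ extends to $\pa H$, where
$e^{-(\xi\cdot\eta)_p}$ is a metric inducing the topology. The action of $G$
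on $\pa H$ is minimal, so $\nu_p$ has full support. Finally, triangles are
thin: there is $\delta>0$ such that
\begin{itemize}
\item[(T1)] every $y\in H$ is within $(a\cdot b)_y+\delta$ of the geodesic
joining $a,b\in H\cup\pa H$;
\item[(T2)] if $\xi,\eta\in\pa H$, $t\geq0$ and
$s=\min\{t,(\xi\cdot\eta)_p\}$, then $\eta_s$ is within $\delta$ of $\xi_s$
and of the ray $[\eta_t,\xi)$.
\end{itemize}

\subsection{Two properties of $d^\Phi$}
The function $\Phi$ is bounded, because $SH/G$ is compact. The function
$d^\Phi$ is $G$-invariant and additive along oriented geodesics, but it need
not be symmetric or positive. The next two lemmas are proved in Appendices
\ref{app:continuity} and \ref{app:growth}.

\begin{lemma}\label{lem:continuity}
The function $d^\Phi$ is uniformly continuous on $H\times H$.
\end{lemma}

\begin{lemma}\label{lem:growth}
There is $c>0$ such that $e^{-d^\Phi(x,y)}\lesssim e^{-c\,d(x,y)}$ for all
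$x,y\in H$.
\end{lemma}

\subsection{Radon--Nikodym derivatives}
This subsection uses only the first of the two lemmas.

\begin{lemma}\label{lem:RN}
The limit $\rho^\Phi_\xi(x,y)$ exists and is continuous in $\xi$. If $w$ is
within $r>0$ of both $[x,\xi)$ and $[y,\xi)$, then
$$\frac{d\nu_y}{d\nu_x}(\xi)\asymp_r e^{d^\Phi(x,w)-d^\Phi(y,w)}.$$
\end{lemma}

\begin{proof}
Let $\omega$ be the modulus of continuity of $d^\Phi$. It is finite
everywhere since $H$ is geodesic. Put $F(z)=d^\Phi(y,z)-d^\Phi(x,z)$. For
all $z\in H$ in a neighborhood of $\xi$, the segments $[x,z]$ and $[y,z]$
pass within $2r$ of $w$. By additivity, $d^\Phi(x,z)$ then differs from
$d^\Phi(x,w)+d^\Phi(w,z)$ by at most $2\omega(2r)$, and likewise for $y$. So
$\abs{F(z)-F(w)}\leq4\omega(2r)$. A point $w$ as in the statement exists for
every $r>0$. Hence $F$ extends continuously to $\pa H$, and
$|\rho^\Phi_\xi(x,y)-F(w)|\leq4\omega(2r)$.
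\end{proof}

Taking $w=x$, and then using equivariance and cocompactness, we get
\begin{equation}\label{eq:harnack}
\frac{d\nu_y}{d\nu_x}\asymp_r1\quad\text{if }d(x,y)\leq r,
\qquad\qquad\norm{\nu_x}\asymp1.
\end{equation}
Write $K_x=d\nu_x/d\nu_p$. The derivative
$d(g\nu)/d\nu=(f\circ g^{-1})K_{gp}/f$ is positive and continuous, so
Section \ref{sec:averaging} applies.

\subsection{The kernel $Q_n$}
For $n\geq1$ define
$$Q_n(\eta,\xi)=\frac1n\int_0^nK_{\eta_t}(\xi)\,dt.$$
Its integral in $\xi$ is bounded, by \eqref{eq:harnack}. We need to bound its
integral in $\eta$, and we do so by showing that $Q_n$ is symmetric up to a
constant.

\begin{lemma}\label{lem:kernel}
We have $\int Q_n(\eta,\xi)\,d\nu_p(\eta)\lesssim1$. If
$(\xi\cdot\eta)_p\leq L$, then $Q_n(\eta,\xi)\lesssim_L1/n$.
\end{lemma}

\begin{proof}
Let $s=\min\{t,(\xi\cdot\eta)_p\}$. By (T2), we may use Lemma \ref{lem:RN}
twice with $w=\eta_s$ to obtain
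$$K_{\eta_t}(\xi)\asymp e^{d^\Phi(p,\eta_s)-d^\Phi(\eta_t,\eta_s)},
\qquad K_{\xi_s}(\eta)\asymp e^{d^\Phi(p,\eta_s)}.$$
Lemma \ref{lem:growth} now gives
$K_{\eta_t}(\xi)\lesssim e^{-c(t-s)}K_{\xi_s}(\eta)$. Integrating over
$t\in[0,n]$, with $a=\min\{n,(\xi\cdot\eta)_p\}$, we find
$$n\,Q_n(\eta,\xi)\lesssim\int_0^aK_{\xi_t}(\eta)\,dt+K_{\xi_a}(\eta).$$
If $a\leq L$, the right side is bounded in terms of $L$ by
\eqref{eq:harnack}. This is the second claim. Again by \eqref{eq:harnack},
$K_{\xi_a}(\eta)$ is comparable to the integral of $K_{\xi_t}(\eta)$ over a
unit subinterval of $[0,n]$ containing $a$. Hence
$Q_n(\eta,\xi)\lesssim Q_n(\xi,\eta)$, and
\begin{equation*}
\int Q_n(\eta,\xi)\,d\nu_p(\eta)\lesssim
\frac1n\int_0^n\norm{\nu_{\xi_t}}\,dt\lesssim1.\qedhere
\end{equation*}
\end{proof}

\subsection{Averages along rays}
For $x\in H$, let $\chi_x$ be the probability measure on $G$ whose weights
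are proportional to $\max\{D-d(x,gp),0\}$. The map
$x\mapsto\chi_x\in\ell^1(G)$ is continuous and equivariant, so it is
uniformly continuous by cocompactness. Set
\begin{equation}\label{eq:rays}
m_n^\xi=\frac1n\int_0^n\chi_{\xi_t}\,dt.
\end{equation}
This measure depends continuously on $\xi$. It is supported on the finite
set of $g$ with $d(p,gp)\leq n+D$.

\begin{proposition}\label{prop:rays}
The measures \eqref{eq:rays} form an averaging family for $\nu$.
\end{proposition}

\begin{proof}
The measure $g\,m_n^\xi$ is the average of $\chi$ along the first $n$ units
of the ray $[gp,g\xi)$. There is $b\in\R$ with
$d\big(g(\xi_t),(g\xi)_{t+b}\big)\to0$ as $t\to\infty$, and a time shift by
$b$ changes an average by at most $2\abs b/n$. So (A1) follows from the
uniform continuity of $\chi$.

If $\chi_x(g)>0$, then $g\nu\leq(\max f)\,\nu_{gp}\lesssim\nu_x$ by
\eqref{eq:harnack}. Thus $\chi_x\star\nu\lesssim K_x\nu_p$. For
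$\sigma=u\nu_p\in\CC$, it follows that
$$\frac{d\big((M_n\sigma)\star\nu\big)}{d\nu_p}(\xi)\lesssim
\int Q_n(\eta,\xi)\,u(\eta)\,d\nu_p(\eta).$$
Choose $L$ so that $u(\eta)\leq2u(\xi)$ whenever $(\xi\cdot\eta)_p>L$. By
Lemma \ref{lem:kernel}, these $\eta$ contribute $\lesssim u(\xi)$ to the
integral, with a constant independent of $u$. The remaining $\eta$
contribute $\lesssim_L\norm{\sigma}/n$, and this contribution is below
$\min u$ for large $n$. This proves (A2).
\end{proof}

\section{Realization Theorem.}\label{sec:realization}

The construction of the walk uses no geometry.

\begin{theorem}\label{thm:realization}
Let $G$, $X$ and $\nu$ be as in Section \ref{sec:averaging}, and suppose that
$\nu$ has an averaging family. Then there is a probability measure $\mu$ on
$G$ such that $\mu\star\nu=\nu$ and $P:L^\infty(X,\nu)\to H^\infty(\mu)$ is a
surjective isometry. Moreover, $\mu(g)>0$ if $(M_n\nu)(g)>0$ for all large
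$n$.
\end{theorem}

\begin{proof}
Put $\ep=1/(2C)$, with $C$ as in (A2), and enumerate $G$ as $g_0,g_1,\dots$

\medskip\noindent\emph{Step 1: the measure.}
We construct finitely supported measures $\mu_0,\mu_1,\dots$ on $G$. Write
$$\alpha_k=\mu_0+\dots+\mu_{k-1},\qquad\sigma_k=\nu-\alpha_k\star\nu,$$
so that $\alpha_0=0$ and $\sigma_0=\nu$. Assume inductively that
$\sigma_k\in\CC$ and $\norm{\sigma_k}=(1-\ep)^k$. Then
$\norm{\alpha_k}=1-(1-\ep)^k$, so the measure
$$\tau_k=\delta_e+\alpha_k+\alpha_k\star\alpha_k+\cdots$$
is finite, of mass $(1-\ep)^{-k}$. Since
$\tau_k\star(\delta_e-\alpha_k)=\delta_e$, we have
\begin{equation}\label{eq:green}
\tau_k\star\sigma_k=\nu.
\end{equation}
By (A2), \eqref{eq:commute} and \eqref{eq:green}, we can choose $n_k>k$ so
large that $(M_{n_k}\sigma_k)\star\nu\leq C\sigma_k$ and
\begin{equation}\label{eq:choice}
\norm{(g\tau_k)\star M_{n_k}\sigma_k-M_{n_k}(g\nu)}\leq2^{-k}
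\qquad\text{for }g=g_0,\dots,g_k.
\end{equation}
Define
$$\mu_k=\ep\,M_{n_k}\sigma_k.$$
Then $\sigma_{k+1}=\sigma_k-\mu_k\star\nu$ has a continuous density and is at
least $\sigma_k/2$, so it lies in $\CC$. Its mass is
$(1-\ep)\norm{\sigma_k}$. This completes the induction.

Since $\norm{\sigma_k}\to0$, the sum $\mu=\sum_k\mu_k$ is a probability
measure with $\mu\star\nu=\nu$. The last assertion of the theorem holds
because $\sigma_k$ is equivalent to $\nu$ and $n_k\to\infty$. By Lemma
\ref{lem:isometry}, it remains to prove that $P$ is onto.

\medskip\noindent\emph{Step 2: the harmonic functions.}
Let $h\in H^\infty(\mu)$ with $\norm h_\infty\leq1$. Consider
$$\mu_k'=\tau_k\star(\mu-\alpha_k)=\delta_e+\tau_k\star(\mu-\delta_e).$$
This is the law of the walk stopped at its first increment drawn from
$\mu_k+\mu_{k+1}+\cdots$. The first expression shows that
$\mu_k'\geq\tau_k\star\mu_k$. The second shows that $\mu_k'$ has mass one and
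that $\pair{g\mu_k'}{h}=h(g)$. The mass of $\tau_k\star\mu_k$ is exactly
$\ep$, so
$$\abs{h(g)-\pair{(g\tau_k)\star\mu_k}{h}}\leq1-\ep.$$

Put $\phi_k(\xi)=\pair{m_{n_k}^\xi}{h}$. Then $\abs{\phi_k}\leq1$ and
$P\phi_k(g)=\pair{M_{n_k}(g\nu)}{h}$. Therefore \eqref{eq:choice} gives
$$\abs{h(g)-\ep P\phi_k(g)}\leq1-\ep+2^{-k}
\qquad\text{for }g=g_0,\dots,g_k.$$
Let $\phi$ be a weak$^*$ limit point of $(\phi_k)$ in $L^\infty(X,\nu)$. Since
$g\nu\ll\nu$, we obtain $\norm{\phi}_\infty\leq1$ and
$\norm{h-\ep P\phi}_\infty\leq1-\ep$.

The function $h-\ep P\phi$ is again harmonic, so the argument can be
repeated. It produces $\psi_0,\psi_1,\dots$ with
$\norm{\psi_j}_\infty\leq\ep(1-\ep)^j$ and
$$\norm{h-P(\psi_0+\dots+\psi_j)}_\infty\leq(1-\ep)^{j+1}.$$
Hence $h=P\big(\sum_j\psi_j\big)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:CM} and \ref{thm:main}]
By Proposition \ref{prop:rays}, Theorem \ref{thm:realization} applies to
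$\nu=f\nu_p$. We only have to check that $\mu$ has full support. Each point
$gp$ lies on a ray $[p,\xi)$, so $m_n^\xi(g)>0$ for $n>d(p,gp)$. Since
$m_n^\xi$ is continuous in $\xi$ and $\nu$ has full support,
$(M_n\nu)(g)>0$ for these $n$.
\end{proof}

\begin{remark}
When $X$ is a point, (A2) is automatic and (A1) is Reiter's condition.
Theorem \ref{thm:realization} then reduces to the existence of a Liouville
measure on a countable amenable group \cite{KV,Ro}.
\end{remark}

\appendix

\section{Uniform continuity.}\label{app:continuity}

\begin{proof}[Proof of Lemma \ref{lem:continuity}]
Suppose $(x_i,y_i)\to(x,y)$. By Arzel\`a--Ascoli, geodesics starting at $x_i$
and extending $[x_i,y_i]$ subconverge in $SH$ to a geodesic extending
$[x,y]$. Since $d^\Phi$ does not depend on the extension, it is continuous.
By cocompactness it is uniformly continuous on each set $\{d(x,y)\leq S\}$.

Reversing geodesics is an isometry of $SH$, so the two variables can be
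treated in the same way, and we move only the second. Shortening a segment
by $r$ changes $d^\Phi$ by at most $r\norm{\Phi}_\infty$. It therefore
suffices to compare the integrals of $\Phi(\flow^t\ga)$ and
$\Phi(\flow^t\ga')$ over $[0,T]$, where $\ga(0)=\ga'(0)$ and
$d(\ga(T),\ga'(T))=r\leq1$. We claim that
$$d(\ga(t),\ga'(t))\leq4\big(e^{-t/2}+e^{(t-T)/2}\big)\qquad(t\in\R).$$
For $0\leq t\leq T$, comparison with the hyperbolic plane bounds the left
side by $2\sinh(r/2)e^{t-T}$. The triangle inequality bounds it by $2\abs t$
for $t<0$, and by $1+2(t-T)$ for $t>T$. The claim follows, and integrating it
gives
$$\dist(\flow^t\ga,\flow^t\ga')\lesssim e^{-t/2}+e^{(t-T)/2}.$$

Let $\beta$ be the H\"older exponent of $\Phi$. The times $t\in[S,T-S]$, if
there are any, contribute $O(e^{-\beta S/2})$ to the difference of the two
integrals. The other times form at most two intervals of length at most
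$2S$, on which $d(\ga(t),\ga'(t))\leq r$ by convexity. By the first
paragraph, their contribution tends to zero with $r$, uniformly in
$\ga$, $\ga'$ and $T$. Choose $S$ large and then $r$ small.
\end{proof}

\section{Linear growth.}\label{app:growth}

\begin{proof}[Proof of Lemma \ref{lem:growth}]
Choose three open balls in $\pa H$ with disjoint closures. Each has positive
$\nu_p$-measure, and given any two points of $\pa H$, one of the balls is
at a definite distance from both. Cocompactness and \eqref{eq:harnack} let
us move this statement from $p$ to any point of $H$. So there is $R>0$ such
that, for every geodesic $\ga$ with endpoints $\ga^\pm$ and every $t$, the
set
$$W_t=\big\{\eta\in\pa H:\ (\eta\cdot\ga^+)_{\ga(t)}\leq R,\ \
(\eta\cdot\ga^-)_{\ga(t)}\leq R\big\}$$
satisfies $\nu_{\ga(t)}(W_t)\gtrsim1$.

If $t\geq0$ and $\eta\in W_t$, then
$(\eta\cdot\ga(0))_{\ga(t)}\leq(\eta\cdot\ga^-)_{\ga(t)}\leq R$. By (T1), the
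ray $[\ga(0),\eta)$ passes within $R+\delta$ of $\ga(t)$. Lemma \ref{lem:RN},
with $x=\ga(0)$ and $y=w=\ga(t)$, gives
$$\nu_{\ga(0)}(W_t)\gtrsim e^{-d^\Phi(\ga(0),\ga(t))}.$$
For $\eta\neq\ga^\pm$, the definition of the Gromov product shows that
$(\eta\cdot\ga^+)_{\ga(t)}-(\eta\cdot\ga^-)_{\ga(t)}+t$ does not depend on
$t$. So the times $t$ with $\eta\in W_t$ lie in an interval of length $2R$.
By Fubini's theorem,
$$\int_0^\infty e^{-d^\Phi(\ga(0),\ga(t))}\,dt\lesssim
\int_0^\infty\nu_{\ga(0)}(W_t)\,dt\leq2R\norm{\nu_{\ga(0)}}\lesssim1.$$

Consequently there is $T$, independent of $\ga$, such that
$d^\Phi(\ga(0),\ga(t))\geq1$ for some $t\in(0,T]$. Cut such pieces
successively from the start of $[x,y]$ until the remainder is shorter than
$T$. There are at least $d(x,y)/T-1$ pieces, so additivity gives
$$d^\Phi(x,y)\geq d(x,y)/T-1-T\norm{\Phi}_\infty.$$
Take $c=1/T$.
\end{proof}

\end{document}
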